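\documentclass[a4paper,twocolumn,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}
\newcommand{\va}{\bm a}
\newcommand{\vv}{\bm v}
\newcommand{\vV}{\bm V}
\newcommand{\vb}{\bm b}
\newcommand{\ve}{\bm e}
\newcommand{\Bd}{\mathcal B}

\begin{document}

\title{Purely absolutely continuous energy bands in\\ quasiperiodic ladder networks that cannot be decoupled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known way to engineer absolutely continuous bands in an aperiodic ladder is to decouple it into linear chains and make the transfer matrices of one chain commute. We show that neither step is needed. Strands carrying side coupled quantum dots are joined by pairs of rungs whose matrices obey the Duffin-Kemmer relation. For every ordering of the rungs the spectrum consists of two bands, throughout which a fixed number $k$ of channels is perfectly transmitted. In Fibonacci order the absolutely continuous multiplicity is exactly $2k$. Under an explicit inequality on the rungs there is no singular spectrum at all. An $n$-strand example has $k=n-2$. A real ten-strand ladder has $k=4$, although its two transfer matrices have no common invariant subspace at any energy inside the bands. Sufficiently wide ladders of this irreducible kind have a purely absolutely continuous spectrum for any given rung strength. All results are derived analytically.
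\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

Disorder normally localizes the electronic states of a wire of finite width~\cite{anderson,abrahams}. Quasiperiodic order leads to critical states instead~\cite{kohmoto}, but it is equally unfavorable to energy bands. An aperiodic ergodic chain whose potential takes finitely many values has no absolutely continuous spectrum~\cite{kotani}.

Correlations can change this picture. They produce isolated extended states in the random dimer model~\cite{dunlap}, and whole bands in ladders with correlated diagonal disorder~\cite{sil,rodriguez}. Pal and Chakrabarti~\cite{pal} obtained bands in a ladder with off-diagonal Fibonacci order by attaching quantum dots (QDs) from one side. A change of basis splits their $n$-strand ladder into $n$ chains. The dots are then tuned so that the transfer matrices of \emph{one} chain commute at every energy, while the other $n-1$ chains keep their singular spectra. Commutation has been exploited in many other geometries~\cite{pal1,pal2,nandy}, and the resulting transparency was recently observed in a photonic lattice~\cite{vicencio}. Later work on multi-strand Fibonacci lattices still proceeds by decoupling, and obtains one continuous subband at a time~\cite{mukherjee}.

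A separate literature deals with perfectly conducting channels. These occur when there are more channels in one direction than in the other~\cite{barnes,asch}, as within one valley of a zigzag graphene ribbon~\cite{wakabayashi}. They also occur for an odd number of channels in the symplectic class~\cite{ando,sadel}. The standard classification of wires provides no such channel for a real Hamiltonian in which all modes are mixed~\cite{evers,ludwig}.

This raises a question. Must a real aperiodic ladder contain a hidden transparent chain, or at least split into independent sectors, in order to have absolutely continuous bands?

The central result of this paper is that it need not. We keep the strands and dots of Ref.~\cite{pal} and change the rungs. The rung matrices determine an integer $k\ge1$, and we prove the following.

(i) For every arrangement of bonds and rungs the spectrum consists of two bands. The absolutely continuous multiplicity is at least $2k$ on both, and every finite sample transmits $k$ channels perfectly.

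(ii) For Fibonacci order, and for a wide class of other aperiodic orders, the multiplicity is exactly $2k$ at any rung strength.

(iii) Under an explicit condition on successive rungs, the spectrum is \emph{purely} absolutely continuous, whatever the order.

(iv) For every $n\ge3$ there is a Fibonacci ladder with $k=n-2$ from which no chain can be split off. For $n=10,126,\dots$ there are Fibonacci ladders, with $k=4,56,\dots$, whose transfer matrices have \emph{no common invariant subspace} at any energy inside the bands. Both families meet the condition in (iii) for strong rungs, and for any given rung strength once they are wide enough.

Several ingredients are borrowed. Ho and Chalker~\cite{ho} represented a scattering node by a tight binding plaquette with flux $\pi$, and our pair of rungs is such a plaquette. The rung algebra is due to Duffin and Kemmer~\cite{kemmer}, and matrix spaces of this kind are known in operator theory~\cite{neal}. Behind the ten-strand ladder lies an exterior power of $SU(5,1)$. Such representations appear in Satake's list~\cite{satake}, and Filip identified them as a possible source of zero Lyapunov exponents in Teichm\"uller dynamics~\cite{filip}. The proof of (ii) adapts ideas of Kotani, Breimesser and Pearson, and Remling~\cite{kotani,pearson,remling}. The ladders themselves and the statements (i)--(iv) are, to our knowledge, new.

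Section~\ref{sec2} defines the model, determines its spectrum and treats the Fibonacci examples. Section~\ref{sec3} gives the two terminal transmission, and Section~\ref{sec4} concludes.

\section{The model and the method}
\label{sec2}

We take $n$ identical strands, with sites arranged in columns $x\in\mathbb Z$. Bond $x$ joins the columns $x$ and $x+1$. It is of type $L$ or $S$, with hopping integral $t_x=t_L$ or $t_S$, where $t_S>t_L>0$. The sequence of bonds is arbitrary, except that two $S$ bonds are never adjacent. A column between two $L$ bonds is called an $\alpha$-column, and each of its sites carries one side coupled QD. All site and dot potentials are zero. The dot-strand coupling has the resonant value of Ref.~\cite{pal},
\begin{equation}
\lambda=\sqrt{t_S^2-t_L^2}.
\label{res}
\end{equation}

The rungs are built from real symmetric $n\times n$ matrices $\Gamma_1,\dots,\Gamma_p$, not all zero. We write $\Gamma(\vv)=\sum_i v_i\Gamma_i$ and require the Duffin-Kemmer relation
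\begin{equation}
\Gamma(\vv)\Gamma(\vv')\Gamma(\vv)=(\vv\cdot\vv')\,\Gamma(\vv).
\label{dk}
\end{equation}
The product $\vv\cdot\vv'=\sum_i v_iv_i'$ involves no complex conjugation, so Eq.~\eqref{dk} extends to complex vectors.

Taking $\vv'=\bar{\vv}$ shows that every nonzero singular value of $\Gamma(\vv)$ equals $|\vv|$. The rank is therefore $\mathrm{tr}[\Gamma(\vv)^\dagger\Gamma(\vv)]/|\vv|^2$. This is a continuous integer function of $\vv\ne0$, hence a constant. We call it $n-k$, and assume $k\ge1$.

Each bond is assigned a real vector $\va_x$ of length $s_x<1$. We put $c_x=\sqrt{1-s_x^2}$, $\Sigma_x=\Gamma(\va_x)$ and $C_x=(1-\Sigma_x^2)^{1/2}$. The Hamiltonian is
\begin{align}
H={}&\sum_x t_x\big[\bm f_x^\dagger C_x\bm f_{x+1}+\mathrm{h.c.}\big]\nonumber\\
&+\sum_x t_x\big[\bm f_x^\dagger\Sigma_x\bm f_x-\bm f_{x+1}^\dagger\Sigma_x\bm f_{x+1}\big]\nonumber\\
&+\lambda\sum_{x\in\alpha}\big[\bm d_x^\dagger\bm f_x+\mathrm{h.c.}\big],
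\label{ham}
\end{align}
where $\bm f_x$ and $\bm d_x$ are columns of $n$ annihilation operators for the strand sites and the dots. We call a bond \emph{plain} if $\va_x=0$, and a \emph{coupler} otherwise.

The simplest example is a planar three-strand ladder. Its central strand is labelled $0$, its outer strands are labelled $1$ and $2$, and
\begin{equation}
\Gamma_i=|0\rangle\langle i|+|i\rangle\langle0|.
\label{star}
\end{equation}
Equation~\eqref{dk} follows by multiplication, and $k=1$. Let $\ve_i$ be the $i$-th unit vector. A coupler with $\va_x=s\ve_i$ is a square plaquette between the strands $0$ and $i$. Its two legs are $ct_x$, with $c=\sqrt{1-s^2}$, and its two rungs are $+st_x$ and $-st_x$. All hoppings are thus real and connect nearest neighbors.

\subsection{The spectrum of the ladder}

\subsubsection{The decimation of the dots}

Eliminating the dots at a complex energy $z$ gives
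\begin{align}
(\rho_{x-1}+\rho_x)\psi_x={}&t_x(C_x\psi_{x+1}+\Sigma_x\psi_x)\nonumber\\
&+t_{x-1}(C_{x-1}\psi_{x-1}-\Sigma_{x-1}\psi_x).
\label{schr}
\end{align}
Here $\rho_x$ is $\rho_L=(z-\lambda^2/z)/2$ or $\rho_S=(z+\lambda^2/z)/2$, according to the type of bond $x$. By Eq.~\eqref{res} we have $\rho_S^2-t_S^2=\rho_L^2-t_L^2$, and we denote this quantity by $y^2$. It is negative exactly in the interior of the two bands
\begin{equation}
\Bd=\{E:\ t_S-t_L\le|E|\le t_S+t_L\}.
\end{equation}
Define $u_x=u_L$ or $u_S$ by
\begin{equation}
t_xu_x=\rho_x-y,\qquad t_x/u_x=\rho_x+y.
\label{u}
\end{equation}
Off $\Bd$ we have $\rho_L\notin[-t_L,t_L]$, so the sign of $y$ can be fixed by requiring $|u_L|<1$. Then $u_x\simeq t_x/z$ for large $z$. Inside the bands, $y(E+i0)=i\kappa$ with $\kappa>0$, and $|u_L|=|u_S|=1$. At the band edges $y$ vanishes as a square root. Near $z=0$,
\begin{equation}
u_L=O(z),\quad u_S=O(1/z),\quad y=-\frac{\lambda^2}{2z}+O(z).
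\label{zero}
\end{equation}

The product $w_x=u_{x-1}u_x$ equals $w_\alpha=u_L^2$ on an $\alpha$-column and $w_\beta=u_Su_L$ on any other column. Equation~\eqref{u} gives
\[
w_\beta+1/w_\beta=(z^2-t_S^2-t_L^2)/(t_St_L),
\]
which lies in $[-2,2]$ only for $z\in\Bd$. Since $w_\beta\to0$ at infinity, \emph{every $w_x$ is analytic with $|w_x|<1$ off $\Bd$, and $|w_x|=1$ on $\Bd$.}

Equation~\eqref{schr} states that the two vectors
\begin{align*}
J_x^+&=t_x(C_x\psi_{x+1}+\Sigma_x\psi_x)-\rho_x\psi_x,\\
J_x^-&=\rho_{x-1}\psi_x-t_{x-1}(C_{x-1}\psi_{x-1}-\Sigma_{x-1}\psi_x)
\end{align*}
have a common value $J_x$. We introduce right and left moving amplitudes $\phi_x^\pm=y\psi_x\mp J_x$, so that $\psi_x=(\phi_x^++\phi_x^-)/2y$. Let
\[
O_x=\begin{pmatrix}\Sigma_x&C_x\\ C_x&-\Sigma_x\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\psi_x\\ \psi_{x+1}\end{pmatrix}.
\]
The amplitudes $(\phi_x^+,\phi_{x+1}^-)$ entering bond $x$ equal $t_x(1/u_x-O_x)\Psi$. The amplitudes $(\phi_x^-,\phi_{x+1}^+)$ leaving it equal $t_x(O_x-u_x)\Psi$. Since $O_x^2=1$, Eq.~\eqref{schr} is equivalent to
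\begin{equation}
\begin{pmatrix}\phi_x^-\\ \phi_{x+1}^+\end{pmatrix}
=u_xO_x\begin{pmatrix}\phi_x^+\\ \phi_{x+1}^-\end{pmatrix}.
\label{node}
\end{equation}
In the bands $u_xO_x$ is unitary, so $|\phi_x^+|^2-|\phi_x^-|^2$ is conserved. The transfer matrix acting on $(\phi^+,\phi^-)$ is
\begin{equation}
M_x=C_x^{-1}\begin{pmatrix}u_x&-\Sigma_x\\ -\Sigma_x&1/u_x\end{pmatrix}.
\label{tm}
\end{equation}
For plain bonds these matrices are diagonal, which is the commutation found in Ref.~\cite{pal}. A coupler backscatters at every energy and destroys it.

\subsubsection{The effect of the rungs}

Suppose first that there are finitely many couplers, and let $\mathrm{Im}\,z>0$. A solution with $\phi^-=0$ beyond the last coupler decays to the right. Write $\phi_x^-=r_x\phi_x^+$ for such solutions. Equation~\eqref{node} gives
\begin{equation}
r_x=u_x\big[\Sigma_x+C_x\,g\,(1+\Sigma_xg)^{-1}C_x\big],
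\label{ric}
\end{equation}
where $g=u_xr_{x+1}$. The key fact is that this recursion never leaves the space of matrices $\Gamma(\vv)$.

To see this, drop the index $x$ and let $g=\Gamma(\vv)$ with $|\vv|<1$. By Eq.~\eqref{dk}, $g\Sigma g=(\va\cdot\vv)g$. Hence $1+\Sigma g$ is invertible, and
\[
g(1+\Sigma g)^{-1}=g/(1+\va\cdot\vv).
\]
For a coupler, split $\vv=\vv_\parallel+\vv_\perp$ along and across $\va$. The matrix $P=\Sigma^2/s^2$ is a projector, and $C=cP+(1-P)$. Therefore $C\Gamma(\vv_\parallel)C=c^2\Gamma(\vv_\parallel)$.

Polarizing Eq.~\eqref{dk} in its outer argument gives
\[
P\,\Gamma(\vv_\perp)+\Gamma(\vv_\perp)P=\Gamma(\vv_\perp).
\]
Thus $\Gamma(\vv_\perp)$ only connects the range of $P$ with its complement, and $C\Gamma(\vv_\perp)C=c\,\Gamma(\vv_\perp)$. The bracket in Eq.~\eqref{ric} is consequently $\Gamma(\Phi_{\va}(\vv))$, where
\begin{equation}
\Phi_{\va}(\vv)=\frac{\va+\vv_\parallel+c\,\vv_\perp}{1+\va\cdot\vv},\qquad \Phi_0(\vv)=\vv.
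\label{phi}
\end{equation}
This is a standard automorphism of the complex unit ball~\cite{rudin}. Direct substitution shows that its inverse is $\Phi_{-\va}$ and that
\begin{equation}
1-|\Phi_{\va}(\vv)|^2=\frac{c^2\,(1-|\vv|^2)}{|1+\va\cdot\vv|^2}.
\label{norm}
\end{equation}
By induction from the last coupler,
\begin{equation}
r_x=u_x\Gamma(\vv_x),\qquad \vv_x=\Phi_{\va_x}(w_{x+1}\vv_{x+1}),
\label{rec}
\end{equation}
with $|\vv_x|<1$. In the same way, the solutions that decay to the left obey $\phi_x^+=r_x'\phi_x^-$, with
\begin{equation}
r_x'=u_{x-1}\Gamma(\vv_x'),\qquad \vv_{x+1}'=\Phi_{-\va_x}(w_x\vv_x').
\label{rec2}
\end{equation}

An infinite ladder is the strong limit of truncated ones, in which the distant $\va_x$ are set to zero. For large $|z|$ the $w_x$ are small. By Cauchy's estimate, each step of Eqs.~\eqref{rec} and \eqref{rec2} then contracts the unit ball by a factor $1/2$, uniformly in $\va_x$. The iterates therefore converge as the starting column recedes, and \emph{the limit does not depend on the starting vector}. Vitali's theorem extends both statements to all $z\notin\Bd$. The limits $\vv_x(z)$ and $\vv_x'(z)$ are analytic off $\Bd$ and bounded by $1$.

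\subsubsection{The Green's function and the bands}

We now show that, \emph{for any bonds and any vectors $\va_x$, the spectrum of $H$ is $\Bd$, and the absolutely continuous multiplicity is at least $2k$ almost everywhere on $\Bd$.}

Place a source $\chi\in\mathbb C^n$ on column $x$, so that $J_x^--J_x^+=\chi$. Matching the decaying solutions on the two sides gives $\phi^+=\chi+r'(\chi+r\phi^+)$ for the right moving amplitude on the right of the source. The diagonal block of $(z-H)^{-1}$ is therefore
\[
G_{xx}=(1+r)(1-r'r)^{-1}(1+r')/2y.
\]
By Eq.~\eqref{dk}, $rr'r=Fr$ and $r'rr'=Fr'$, with the scalar $F=w_x\,\vv_x\cdot\vv_x'$. Hence
\begin{equation}
G_{xx}=\frac1{2y}\left[1+\frac{r+r'+rr'+r'r}{1-F}\right].
\label{green}
\end{equation}
This formula passes to the infinite ladder by strong resolvent convergence. On the dots the corresponding block is $1/z+\lambda^2G_{xx}/z^2$.

Since $|F|<1$ off $\Bd$, these blocks are analytic there, except possibly at $z=0$. At that point Eq.~\eqref{zero} shows that $G_{xx}$ is bounded. On an $\alpha$-column it gives $G_{xx}=-z/\lambda^2+O(z^2)$, so the dot block is bounded too. There is thus no spectrum outside $\Bd$.

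To count channels we use two standard theorems. A finite rank perturbation leaves the absolutely continuous part of a self-adjoint operator unchanged up to unitary equivalence~\cite{kato}. Also, if $\mathcal G$ is the Green's function on a finite dimensional cyclic subspace, the multiplicity of that part at almost every $E$ is the rank of $\mathrm{Im}\,\mathcal G(E+i0)$~\cite{gesztesy}.

Delete the hopping $t_0C_0$, and let $\mathcal G$ be the Green's function of the right half $H_+$ on column $1$. This column is cyclic apart from the kernel of $H_+$. Indeed, $H_+$ maps each dot to $\lambda$ times its strand site, so a dot is reached, up to that kernel, whenever its site is. The next column is then reached because $C_x$ is invertible.

With a source on column $1$ the Schr\"odinger equation reads $(\rho_0+t_0\Sigma_0)\psi_1-J_1^+=\chi$. This gives $\mathcal GD=1+r_1$, where
\[
D=(\rho_0+t_0\Sigma_0)(1+r_1)+y(1-r_1).
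\]
Take an energy inside the bands at which all boundary values are finite. If $D\zeta=0$, then $(1+r_1)\zeta=0$, so that $D\zeta=2y\zeta$ and $\zeta=0$. Thus $D$ is invertible. Using $y=i\kappa$ we find
\begin{equation}
D^\dagger\,(\mathrm{Im}\,\mathcal G)\,D=-\kappa\,(1-r_1^\dagger r_1).
\label{rank}
\end{equation}
The matrix $1-r_1^\dagger r_1$ has $k$ eigenvalues $1$ and $n-k$ eigenvalues $1-|\vv_1|^2$. The right half therefore contributes multiplicity $k$ where $|\vv_1(E+i0)|=1$, and $n$ elsewhere. The same holds for the left half, which proves the statement.

\subsubsection{The number of extended channels}
\label{count}

From here on we assume infinitely many couplers in both directions, and number them by $j$. Between couplers $j$ and $j+1$ let there be $\ell_j$ columns of type $\alpha$ and $m_j$ other columns. We call the triple $(\va_j,\ell_j,m_j)$ a \emph{cell}. If $\vV_j$ is the value of $\vv_x$ at coupler $j$, then
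\begin{equation}
\vV_j=\Phi_{\va_j}(W_j\vV_{j+1}),\qquad W_j=w_\alpha^{\ell_j}w_\beta^{m_j}.
\label{cell}
\end{equation}

\emph{Suppose that only finitely many different cells occur, and that their sequence is not eventually periodic in either direction. Suppose also that no ratio $s_i/s_j$ is a positive integer power of $t_S/t_L$, as is the case when all $s_j$ are equal. Then the multiplicity is exactly $2k$ almost everywhere on $\Bd$.}

We treat the right half, the left half being its mirror image. By Eqs.~\eqref{norm} and \eqref{rank} it suffices to show that
\[
X=\{E\in\Bd:\ |\vV_0(E+i0)|<1\}
\]
has measure zero. Assume that it does not.

Fix $0<\varepsilon<1$. The set $X$ is covered by countably many sets $X_\xi$ on which $|\vV_0-\bm\xi|\le\varepsilon(1-|\bm\xi|)$, with $\bm\xi$ a constant vector in the open ball. Define analytic functions of $z$ by
\[
\vb_0=\bar{\bm\xi},\qquad \vb_{j+1}=W_j\Phi_{-\va_j}(\vb_j).
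\]
On the bands $\bar W_j=1/W_j$, so $\bar{\vb}_j$ obeys the same recursion as $\vV_j$. Thus $\vV_j$ and $\bar{\vb}_j$ are the images of $\vV_0$ and $\bm\xi$ under one analytic map of the unit ball into itself. The Schwarz lemma, on the ball of radius $1-|\bm\xi|$ about $\bm\xi$, gives
\begin{equation}
|\vV_j-\bar{\vb}_j|\le2\varepsilon\quad\text{on }X_\xi,\text{ for all }j\ge0.
\label{close}
\end{equation}

Let $j\to\infty$ along a subsequence for which the cells, seen from $j$, converge to a two-sided sequence $\omega$. Because the recursions forget their starting vectors, $\vV_j\to\vV^\omega$ and $\vb_j\to\vb^\omega$ off $\Bd$. The function $\vV^\omega$ depends only on the cells $0,1,\dots$ of $\omega$. The function $\vb^\omega$ depends only on the cells $-1,-2,\dots$, and not on $\bm\xi$.

For uniformly bounded analytic functions, convergence in the upper half plane implies weak-$*$ convergence of the boundary values. Such limits preserve the bound \eqref{close}. Since $\varepsilon$ is arbitrary,
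\begin{equation}
\vV^\omega=\overline{\vb^\omega}\quad\text{almost everywhere on }X.
\label{refl}
\end{equation}

For every $N$ some word of $N$ cells is followed infinitely often by each of two different cells. Otherwise each cell would eventually be a function of the preceding $N$, and the sequence would be eventually periodic. Letting $N\to\infty$, a diagonal argument yields two limit sequences $\omega$ and $\omega'$ that agree on all negative cells and differ in cell $0$. By Eq.~\eqref{refl}, $\vV^\omega=\vV^{\omega'}$ on a set of positive measure. Being bounded and analytic, the two functions coincide for all $z$.

However, cell $0$ can be read off from $\vV^\omega$. We have $\vV^\omega(\infty)=\va_0$, and for large $z$
\[
\Phi_{-\va_0}(\vV^\omega)\simeq (t_L/z)^{2(\ell_0+m_0)}\,(t_S/t_L)^{m_0}\,\va_1.
\]
The power of $z$ fixes $\ell_0+m_0$. By the assumption on the $s_j$, the length of the coefficient fixes $m_0$. This contradiction proves the statement.

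\subsubsection{The absence of singular spectrum}
\label{pure}

An absolutely continuous band may have localized or critical states embedded in it. The following condition excludes them.

\emph{Suppose that, for some integer $h\ge1$, any $2h$ successive coupler vectors $\va_j$ are mutually orthogonal, and}
\begin{equation}
c_jc_{j+1}\cdots c_{j+h-1}\le c_*<\tfrac13\quad\text{\emph{for all }}j.
\label{cond}
\end{equation}
\emph{Then the spectrum is purely absolutely continuous, with multiplicity exactly $2k$.} The spacings of the couplers and the bond sequence are arbitrary here.

The proof is an invariant cone argument. Let $E\in\Bd$ and write $\vv=\bm Z/Z_0$. One step of Eq.~\eqref{cell} then becomes linear. It multiplies $\bm Z$ by the phase $W_j$ and then acts as
\begin{equation}
\begin{pmatrix}Z_\parallel\\ Z_0\end{pmatrix}\to
\frac1{c_j}\begin{pmatrix}1&s_j\\ s_j&1\end{pmatrix}
\begin{pmatrix}Z_\parallel\\ Z_0\end{pmatrix},
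\label{boost}
\end{equation}
where $Z_\parallel$ is the component along $\va_j$. The other components are unchanged, and the form $|Z_0|^2-|\bm Z|^2$ is preserved.

Consider a group of $h$ successive couplers. Let $Y$ be the complex span of their vectors, and $\tilde c$ the product of their $c_j$. The group acts on $Y^\perp$ by a phase. Since its $h$ directions are orthogonal, it sends $Z_0$ to $(Z_0+\bm\sigma\cdot\bm Z_Y)/\tilde c$ for some $\bm\sigma\in Y$. Preservation of the form gives $|\bm\sigma|=\tilde s=\sqrt{1-\tilde c^2}$.

Let $\hat{\vv}$ be the image of $\vv$, put $\theta=|\vv_Y|$, and let $\perp$ now denote the component in $Y^\perp$. Then
\[
|\hat{\vv}_\perp|\le\frac{\tilde c\sqrt{1-\theta^2}}{1-\tilde s\theta},\qquad
1-|\hat{\vv}|^2\le\frac{\tilde c^2(1-|\vv|^2)}{(1-\tilde s\theta)^2}.
\]
Both factors containing $\theta$ increase for $\theta<\tilde s$. Moreover, $\tilde c/(1-\tilde s/\sqrt2)$ increases with $\tilde c$ on $(0,1/3]$ and equals $1$ at $\tilde c=1/3$. It is therefore at most
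\[
q=\frac{c_*}{1-\sqrt{(1-c_*^2)/2}}<1.
\]
Consequently, $|\vv_Y|\le1/\sqrt2$ implies
\begin{equation}
|\hat{\vv}_\perp|\le q/\sqrt2,\qquad 1-|\hat{\vv}|^2\le q^2(1-|\vv|^2).
\label{cone}
\end{equation}
The span of the next group is orthogonal to $Y$. The first inequality thus supplies the hypothesis for that group, and the estimate propagates.

Fix a column $x$. Divide the couplers on each side into groups of $h$, counting from $x$, and truncate the ladder after finitely many groups. Let $Y$ belong to the first group on the right. Starting from $\vv=0$, Eq.~\eqref{cone} shows that the component of $\vv_x$ outside $Y$ has length $\sin\theta_1\le q/\sqrt2$. The first group on the left is orthogonal to $Y$, so the component of $\vv_x'$ inside $Y$ has length $\sin\theta_2\le q/\sqrt2$. Hence
\begin{equation}
|F|\le\sin(\theta_1+\theta_2)\le q\sqrt{2-q^2}<1.
\label{Fbound}
\end{equation}
For the truncated ladder, $F$ is analytic off $\Bd$, continuous up to both sides of $\Bd$, and zero at infinity. The maximum principle extends Eq.~\eqref{Fbound} to all $z$, and the bound survives the removal of the truncation.

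Equation~\eqref{green} now gives $\|G_{xx}\|\le\mathrm{const}/|y|$ near $\Bd$, and likewise on the dots. Every local spectral measure therefore has a locally bounded density inside the bands. It has no atom at a band edge, where the divergence is only an inverse square root. The spectrum is purely absolutely continuous.

Finally, the first bound in Eq.~\eqref{cone} also passes to the infinite ladder by the maximum principle. The second bound then applies to the boundary values, and gives $1-|\vv_x|^2\le q^{2N}$ for every $N$. Thus $|\vv_x|=1$ on the bands, and similarly $|\vv_x'|=1$. By Eq.~\eqref{rank} the multiplicity is exactly $2k$.

\subsection{The three-strand Fibonacci ladder}
\label{fib}

We now choose two blocks, for any $p\ge2$. Block $B$ is one plain $L$ bond. Block $A$ is the word $SLSL\cdots SL$ with $p$ pairs. Its $S$ bonds are couplers with vectors $s\ve_1,\dots,s\ve_p$, where $0<s<1$, and its $L$ bonds are plain. The blocks are arranged in a two-sided Fibonacci sequence, generated by $A\to AB$, $B\to A$.

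Finitely many cells occur, all with the same $s$, and their order is aperiodic. By Sec.~\ref{count} the multiplicity is exactly $2k$ for every $s$. The directions of the couplers repeat with period $p$, so Sec.~\ref{pure} applies with $h=\lfloor p/2\rfloor$. The spectrum is purely absolutely continuous whenever
\begin{equation}
c^{\lfloor p/2\rfloor}<1/3.
\label{fibcond}
\end{equation}
This last conclusion holds equally for a random order of $A$ and $B$.

It remains to show that these bands do not come from a hidden chain. Fix any $E$ in the interior of $\Bd$, and let $\mathcal V\subset\mathbb C^{2n}$ be invariant under the block transfer matrices $M_A$ and $M_B$. The matrix $M_B=\mathrm{diag}(u_L,1/u_L)$ has two distinct eigenvalues. Hence $\mathcal V=\mathcal V^+\oplus\mathcal V^-$ splits into right and left movers. We claim that
\begin{equation}
\Gamma(\vv)\,\mathcal V^\pm\subset\mathcal V^\mp\quad\text{for all }\vv\in\mathbb C^p.
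\label{inv}
\end{equation}

Write $M_A^j$ in blocks $M_{\pm\pm}$, each of which respects the splitting of $\mathcal V$. Current conservation gives $M_{--}^\dagger M_{--}=1+M_{+-}^\dagger M_{+-}$, so $M_{--}$ is invertible. The reflection matrix $-M_{--}^{-1}M_{-+}$ of the word $A^j$ therefore maps $\mathcal V^+$ into $\mathcal V^-$. By Eq.~\eqref{rec} it equals $u_S\Gamma(\vv^{(j)})$ for some vector $\vv^{(j)}$. We show that the span $U$ of these vectors is all of $\mathbb C^p$.

Let $K$ be the product of the $p$ linear steps \eqref{boost}, with their phases, over one period of $AAA\cdots$. Then $K^j(\bm 0,1)$ is proportional to $(\vv^{(j)},1)$, so $U\oplus\mathbb C$ is invariant under $K$. Its complement $U^\perp\oplus0$ with respect to the conserved form is invariant too, and on it $K$ preserves the ordinary length.

Suppose $U^\perp\ne0$. Take the first step of $K$ along whose direction $\ve_i$ some vector of $U^\perp$ has a nonzero component. On $U^\perp$ the earlier steps act by phases. This step divides the $i$-th component by $c$, and the later steps change that component only by phases. It thus grows as $c^{-j}$ under $K^j$, which contradicts the preservation of length.

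Hence $U=\mathbb C^p$ and $\Gamma(\vv)\mathcal V^+\subset\mathcal V^-$ for all $\vv$. The mirror argument, with the reflection matrix $M_{+-}M_{--}^{-1}$, completes the proof of Eq.~\eqref{inv}. In particular, $\mathcal V^+$ and $\mathcal V^-$ are invariant under all products $\Gamma_i\Gamma_j$.

Now take the matrices \eqref{star} with $i=1,\dots,p$. They describe a central strand surrounded by $p$ others, so $n=p+1$ and $k=n-2$. The products
\[
\Gamma_i\Gamma_j=\delta_{ij}|0\rangle\langle0|+|i\rangle\langle j|
\]
have only two nontrivial invariant subspaces: the central strand, and the span of the outer strands. By Eq.~\eqref{inv}, a nontrivial $\mathcal V$ consists of the right movers of one of these and the left movers of the other. Its dimension is $n\ge3$.

A decoupled chain would give an invariant subspace of dimension two, and commuting matrices would have a common eigenvector. Neither exists. For the planar three-strand ladder, Eq.~\eqref{fibcond} says that the spectrum is purely absolutely continuous as soon as the rung to leg ratio $s/c$ exceeds $2\sqrt2$.

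Each of the two sectors just described has $n-1$ channels in one direction and one in the other. These ladders thus realize the channel imbalance of Refs.~\cite{barnes,wakabayashi} exactly, over the whole spectrum of a real Hamiltonian. The next family has no sectors at all.

\subsection{Ten-strand Fibonacci ladder and beyond}

Let $p=4l+1$ with $l\ge1$. Label the strands by the subsets $I$ of $\{1,\dots,p\}$ with $2l$ elements, listed in increasing order, and set
\begin{equation}
(\Gamma_i)_{II'}=\epsilon_{iII'},
\label{petersen}
\end{equation}
where $\epsilon$ is the totally antisymmetric symbol. These matrices are real, and they are symmetric because $2l$ is even.

To verify Eq.~\eqref{dk}, regard the strands as the basis of the $2l$-forms on $\mathbb R^p$. Then $\Gamma(\vv)=*\,\mathsf e(\vv)$, where $\mathsf e(\vv)$ is exterior multiplication by $\vv$ and $*$ is the Hodge star, an orthogonal map. Let $\mathsf i(\vv)$ be the transpose of $\mathsf e(\vv)$. By symmetry,
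\[
\Gamma(\vv')\Gamma(\vv)=\Gamma(\vv')^T\Gamma(\vv)=\mathsf i(\vv')\,\mathsf e(\vv).
\]
The fermionic relations $\{\mathsf i(\vv'),\mathsf e(\vv)\}=\vv\cdot\vv'$ and $\mathsf e(\vv)^2=0$ now give
\[
\Gamma(\vv)\Gamma(\vv')\Gamma(\vv)=*\,\mathsf e(\vv)\,\mathsf i(\vv')\,\mathsf e(\vv)=(\vv\cdot\vv')\,\Gamma(\vv).
\]
The kernel of $\Gamma_i$ is spanned by the strands whose label contains $i$. Hence
\begin{equation}
n=\binom{4l+1}{2l},\qquad k=\binom{4l}{2l-1}=\frac{2l}{4l+1}\,n.
\end{equation}
The matrix $\Gamma_i$ pairs off the remaining strands. A coupler along $\ve_i$ is therefore a set of disjoint nearest neighbor plaquettes.

For $l=1$ there are ten strands, and two of them can be joined exactly when their labels are disjoint. The cross section of the ladder is the Petersen graph. Each coupler consists of three plaquettes, and $k=4$.

The products $\Gamma_i\Gamma_j=\delta_{ij}-\mathsf e(\ve_j)\,\mathsf i(\ve_i)$ are, up to a sign and a constant, the one-body operators of $2l$ fermions in $p$ orbitals. Those with $i=j$ distinguish all basis states, and those with $i\ne j$ lead from any basis state to any other in finitely many steps. They have no nontrivial invariant subspace.

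Each of $\mathcal V^\pm$ is thus $0$ or $\mathbb C^n$, and Eq.~\eqref{inv} forces the two to agree. We conclude that \emph{at every energy inside the bands, $M_A$ and $M_B$ act irreducibly on $\mathbb C^{2n}$.} No change of basis, even a complex and energy dependent one, brings both to block diagonal or block triangular form.

Renormalization does not alter this. The Fibonacci matrix map $M_{m+1}=M_{m-1}M_m$ can be solved for $M_{m-1}$, so any two successive generations generate the same group.

Nevertheless, both bands are absolutely continuous with multiplicity exactly $2k$. For ten strands, Eq.~\eqref{fibcond} makes the spectrum purely absolutely continuous when $s/c>\sqrt2$. For any $s>0$, however small, the same is true once $l$ is large enough that $c^{2l}<1/3$.

\section{Two terminal transmission}
\label{sec3}

Take a sample with $N$ couplers, and continue each of its $n$ strands into a periodic lead of plain $L$ bonds with dots. For $E$ inside the bands, the current is
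\[
-2\,\mathrm{Im}\,(\psi_x^\dagger J_x)=\big(|\phi_x^+|^2-|\phi_x^-|^2\big)/2\kappa.
\]
The transmission eigenvalues are therefore the eigenvalues of $1-r^\dagger r$. Here $r$ is a phase times $\Gamma(\vV_1)$, and $\vV_1$ is obtained from Eq.~\eqref{cell} with $\vV_{N+1}=0$.

Exactly $k$ eigenvalues equal one. The other $n-k$ share the value $\tau=1-|\vV_1|^2$ unless $\vV_1=0$, in which case all channels are open. Using Eq.~\eqref{norm}, the total transmission is
\begin{align}
T(E)&=k+(n-k)\,\tau(E),\nonumber\\
\tau(E)&=\prod_{j=1}^N\frac{c_j^2}{|1+W_j\,\va_j\cdot\vV_{j+1}|^2}.
\label{trans}
\end{align}
Thus $T\ge k$ for every length, every ordering and every energy inside the bands. The perfectly transmitted combinations of strands form the kernel of $\Gamma(\vV_1)$, and in general they change with the energy and the sample.

Suppose that the conditions of Sec.~\ref{pure} hold. Divide the couplers into groups of $h$, leaving any incomplete group at the far end. That group acts on $\vv=0$ and produces a vector in its own span, so Eq.~\eqref{cone} applies to every complete group. It gives
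\begin{equation}
k\le T(E)\le k+(n-k)\,q^{2\lfloor N/h\rfloor}.
\end{equation}
The conductance converges to $k$ quanta exponentially fast, uniformly in the energy and the ordering.

Under the conditions of Sec.~\ref{count} alone, which cover Fibonacci order at any rung strength, the convergence holds on average. As $N\to\infty$, $\vV_1$ tends weakly to a function of unit length on $\Bd$. The $L^2$ norm is lower semicontinuous under weak limits, so $\int_{\Bd}\tau\,dE\to0$.

\section{Concluding remarks}
\label{sec4}

Absolutely continuous bands in an aperiodic ladder require neither commuting transfer matrices nor any decoupling. It is enough that multiple scattering keeps the reflection matrix inside a space of singular matrices, and the Duffin-Kemmer relation ensures this. In place of one continuous channel accompanied by $n-1$ singular ones, we obtain $n-2$ continuous channels, or nearly $n/2$ in an irreducible ladder. Under the conditions of Sec.~\ref{pure} there is no singular spectrum at all.

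The dots serve to make the $L$ and $S$ bonds share the same function $y$. If only $L$ bonds are used, the dots may be removed. The derivations then hold with $\rho_x=z/2$ and the single band $[-2t_L,2t_L]$, so the effect also occurs in an ordinary real block tridiagonal Hamiltonian.

The ladders remain tuned systems, as in Ref.~\cite{pal}. The coupling $\lambda$, and the relation between the legs and rungs of each coupler, must hold exactly. We do not claim that the Duffin-Kemmer relation is necessary. Nor have we excluded a singular spectrum embedded in the bands of a narrow Fibonacci ladder whose rungs are too weak to satisfy Eq.~\eqref{fibcond}.

\end{document}
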